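\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Short proofs for fundamental pairs]{Short proofs of the structure and
classification theorems for fundamental pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over a field $k$ of characteristic zero, an action of $SL_2(k)$ on an affine
$k$-domain is encoded by a fundamental pair of derivations. We give short proofs
of Freudenburg's three theorems on such pairs.
(1) The Structure Theorem ({\it Theorem\,\ref{structure}}) is derived from a
commutator formula and the Hilbert Basis Theorem, without quoting complete
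reducibility or any finiteness theorem of invariant theory.
(2) The Classification Theorem for normal affine $SL_2(k)$-surfaces
({\it Theorem\,\ref{classification}}) is reduced to one equation,
$Us=-s^2+cf^{-4/d}$.
(3) The Extension Theorem ({\it Theorem\,\ref{extension}}) is obtained by
comparing coefficients. Its original statement needs two corrections, as we show
by examples.
\end{abstract}

\maketitle

\section{Introduction}

The ground field $k$ has characteristic zero and is otherwise arbitrary. An
action of $SL_2(k)$ on an affine $k$-domain $B$ amounts to a pair $(D,U)$ of
locally nilpotent derivations satisfying the relations of $\mathfrak{sl}_2$; see
Arzhantsev and Liendo \cite{AL}, Proposition 2.1. Freudenburg \cite{F} calls
$(D,U)$ a fundamental pair. His Structure Theorem
({\it Theorem\,\ref{structure}}) determines the image ideals and degree modules
of $D$ from the grading defined by $E=[D,U]$, and shows that $\ker D$ is affine.
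On it he builds the Classification Theorem ({\it Theorem\,\ref{classification}})
and the Extension Theorem ({\it Theorem\,\ref{extension}}). We prove all three,
using no result of \cite{F}.

The proof of the Structure Theorem in \cite{F} goes through three lemmas and
several inductions. Finite generation is deferred to a later section, where it
depends on a theory of extended derivations and on the Finiteness Theorem for
reductive groups. The textbook route would be to prove local finiteness and then
invoke Weyl's theorem, the list of simple $\mathfrak{sl}_2$-modules, and the
finiteness theorem of Had\v{z}iev \cite{Ha}. We use instead the identity
\[
D^rU^{r-j}b=\frac{r!}{j!}\,(E-j)(E-j-1)\cdots(E-r+1)\,D^jb
\qquad (D^{j+1}b=0,\ r\ge j).
\]
Taking $r$ large bounds the image ideals from above. Taking $j=0$ bounds them
from below and splits the filtration by degree modules. Local finiteness,
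semisimplicity of $E$ and complete reducibility thus come out together, with no
Casimir operator.

The case $j=0$ of this identity is standard; see \cite{Et}, Problem 2.15.1,
where complete reducibility is afterwards obtained from the Casimir operator.
The saving comes from using every $j$. The resulting decomposition
({\it Lemma\,\ref{strings}}) is a known statement. In the present setting the
closest work is that of Andrist, Draisma, Freudenburg, Huang and Kutzschebauch
\cite{ADFHK}, \S 2.3, who describe the image ideals, split the filtration, and
show that semisimplicity of $E$ need not be assumed. For finite generation we
write out in full the classical arguments of Hilbert \cite{Hi} and Roberts
\cite{R}, which are short once the decomposition is known; compare Tyc \cite{T}.

Over an algebraically closed field the Classification Theorem is due to
Gizatullin \cite{G} and Popov \cite{P}. Flenner and Zaidenberg \cite{FZ} recover
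it from their theory of $\mathbb{C}^*$-surfaces. The proof for general $k$ in
\cite{F} uses the syzygies of rational normal curves and a result on surfaces
with trivial Makar-Limanov invariant. Nearest to ours is the proof of Fernandez
Herrero and Horruitiner \cite{FH}, \S 4, for algebraically closed $k$. We share
with it the deduction of $\ker D=k[f]$ from normality, and a degree count for
the Hessian of $f$. It also uses the Hilbert--Mumford criterion, Matsushima's
criterion and binomial identities in $k[SL_2]$. We replace all of these by
computing $U$ on the slice $s=Uf/(df)$, where $d=\deg f$. This shows that $B$ is
determined by $d$ and one scalar, so neither defining ideals nor a descent from
the algebraic closure are required.

\section{Preliminaries}\label{prelims}

\subsection{Locally nilpotent derivations}
Let $B$ be a $k$-domain and $D$ a locally nilpotent $k$-derivation of $B$ with
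kernel $A$. The {\bf degree modules} of $D$ are $\F_n=\ker D^{n+1}$, with
$\F_{-1}=0$, and its {\bf image ideals} are $I_n=D^n\F_n=A\cap D^nB$. By
definition $B=\bigcup_n\F_n$, and there are exact sequences of $A$-modules:
\begin{equation}\label{exact}
0\longrightarrow \F_{n-1}\longrightarrow \F_n
\xrightarrow{\ D^n\ } I_n\longrightarrow 0
\end{equation}
If $D\ne0$ then $I_1\ne0$.

The following textbook facts are used only after the Structure Theorem has been
proved. See \cite{Fbook}, Chapter 1, for (1) and (2), and \cite{M}, Theorems
20.2 and 13.5, for (3) and (4).
\begin{enumerate}
\item $A$ is {\bf factorially closed}: if $g,h\in B$ and $0\ne gh\in A$, then
$g,h\in A$.
\item (Slice Theorem) If $Ds=1$, then $B=A[s]$ is a polynomial ring over $A$.
Localizing at a nonzero element of $I_1$ shows that $B$ has transcendence degree
one over $A$ whenever $D\ne0$.
\item (Nagata) If $f$ is a prime element of a noetherian domain $R$ and $R_f$ is
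a UFD, then $R$ is a UFD.
\item (Krull) In a noetherian domain, a prime minimal over a nonzero principal
ideal has height one.
\end{enumerate}

\subsection{Group actions}
If $SL_2(k)$ acts algebraically on $B$, its two unipotent triangular subgroups
act by $\exp(tD)$ and $\exp(tU)$, where $(D,U)$ is a fundamental pair as defined
below. These subgroups generate $SL_2(k)$. So the action is trivial only if
$D=U=0$, and an isomorphism which intertwines the pairs of two actions is
equivariant.

\section{The Structure Theorem}

\subsection{Main definition}
\begin{definition}
Locally nilpotent $k$-derivations $D,U$ of a $k$-domain $B$ form a
{\bf fundamental pair} if $E=[D,U]$ satisfies $[E,D]=2D$ and $[E,U]=-2U$. In
this case $D$ is called {\bf fundamental}. The pair is {\bf nontrivial} if
$(D,U)\ne(0,0)$; by the relations, this is equivalent to $D\ne0$.
\end{definition}

Given such a pair, put
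\[
A=\ker D,\quad \Omega=\ker U,\quad B_n=\ker(E-n),\quad
A_n=A\cap B_n,\quad \Omega_n=\Omega\cap B_n
\]
for $n\in\Z$. Elements of $B_n$ are {\bf homogeneous of degree} $n$. Degrees add
in products, $D$ raises them by $2$, and $U$ lowers them by $2$. The definition
in \cite{F} also requires $B=\sum_nB_n$. This follows from
{\it Lemma\,\ref{strings}}, so the two definitions agree.

\subsection{Statement and proof}
\begin{theorem}\label{structure} {\bf (Structure Theorem)}
Let $(D,U)$ be a nontrivial fundamental pair on an affine $k$-domain $B$.
\begin{itemize}
\item[{\bf (a)}] The $k$-algebra $A$ is finitely generated.
\item[{\bf (b)}] $I_n=\bigoplus_{i\ge n}A_i$ for all $n\ge0$. Thus
$A=\bigoplus_{i\ge0}A_i$.
\item[{\bf (c)}] Suppose that $f_1,\dots,f_r$ are homogeneous generators of the
ideal $I_1$, of largest degree $m$. Then:
\begin{itemize}
\item[{\bf (i)}] $A=A_0[f_1,\dots,f_r]$;
\item[{\bf (ii)}] $I_n=(A_n,\dots,A_{n+m-1})$ for $n\ge1$;
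\item[{\bf (iii)}] $I_n=\sum I_1^{e_1}\cdots I_m^{e_m}$ for $n>m$, summed over
all $e\in\N^m$ with $\sum_iie_i=n$.
\end{itemize}
\item[{\bf (d)}] If $n\ge1$ and $g_1,\dots,g_s$ are homogeneous generators of
$I_n$, then $\F_n=A\,U^ng_1+\cdots+A\,U^ng_s+\F_{n-1}$.
\item[{\bf (e)}] There are $A_0$-module decompositions
$B=\Omega\oplus DB=A\oplus UB$.
\item[{\bf (f)}] The map $D:B_n\to B_{n+2}$ is injective for $n\le-1$ and
surjective for $n\ge-1$.
\item[{\bf (g)}] $DB_{-2}=UB_2$, and this $A_0$-module is a complement to $A_0$
in $B_0$.
\end{itemize}
\end{theorem}

In \cite{F} the sum in (c)(iii) is misprinted as a product. If $A=k[f]$ with
$\deg f=2$, as for the ring $k[F_2]$ of {\it Section\,\ref{surfaces}}, then
$I_3=(f^2)$, whereas the product is $(f^5)$.

The proof uses two lemmas, in which the pair may be trivial.

\begin{lemma}\label{strings}
Let $(D,U)$ be a fundamental pair on a $k$-domain $B$.
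\begin{itemize}
\item[{\bf (a)}] $I_j=\bigoplus_{n\ge j}A_n$, and $D^jU^j$ acts on $A_n$ as a
nonzero scalar for $0\le j\le n$.
\item[{\bf (b)}] $B=\bigoplus_{0\le j\le n}U^jA_n$, where
$U^jA_n\subseteq B_{n-2j}$.
\item[{\bf (c)}] $U^{n+1}A_n=0$, and all the maps $U$ (rightward) and $D$
(leftward) in
\[
A_n\rightleftarrows UA_n\rightleftarrows\cdots\rightleftarrows U^nA_n
\]
are bijective.
\end{itemize}
\end{lemma}

\begin{proof}
Since $D^iE=(E-2i)D^i$, we have $EA\subseteq A$ and:
\[
[D^{j+1},U]=\sum_{i=0}^jD^iED^{j-i}=(j+1)(E-j)D^j
\]
For $b\in\F_j$ this gives $D^{j+1}Ub=(j+1)(E-j)D^jb\in A$. Hence
$Ub\in\F_{j+1}$, and we may iterate:
\begin{equation}\label{key}
D^rU^{r-j}b=\frac{r!}{j!}\,(E-j)(E-j-1)\cdots(E-r+1)\,D^jb
\qquad (b\in\F_j,\ r\ge j)
\end{equation}
The left side vanishes for large $r$. So $D^jb\in A$ is killed by a polynomial
in $E$ whose roots are distinct integers $\ge j$, and therefore
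$I_j\subseteq\bigoplus_{n\ge j}A_n$. For $b\in A_n\subseteq\F_0$, formula
\eqref{key} reads $D^rU^rb=r!\,n(n-1)\cdots(n-r+1)\,b$. The scalar is nonzero
for $r\le n$, and then $A_n\subseteq I_r$. This proves (a).

By (a), $D^jU^j$ is a bijection of $I_j$ onto itself. So \eqref{exact} gives
$\F_j=U^jI_j\oplus\F_{j-1}$, with $U^j$ injective on $I_j$, and (b) follows.

For $f\in A_n$ and $j\ge1$ we have:
\[
DU^jf=\sum_{i=0}^{j-1}U^{j-1-i}EU^if=j(n-j+1)U^{j-1}f
\]
The cases $1\le j\le n$ give the bijections in (c). The case $j=n+1$ gives
$U^{n+1}f\in A_{-n-2}$, which is zero by (a).
\end{proof}

In particular $A_0=A\cap\Omega=\Omega_0$. We call this the
{\bf ring of invariants}. Since $D$ and $U$ are $A_0$-linear, the summands in
(b) are $A_0$-modules, and projection to the summand $A_0$ is $A_0$-linear.

\begin{lemma}\label{hilbert}
If $B$ is affine, then so is its ring of invariants $A_0$.
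\end{lemma}

\begin{proof}
By {\it Lemma\,\ref{strings}} and its proof, $B$ is the sum of the
$(D,U)$-stable spaces $kf+kUf+\cdots+kU^nf$, $f\in A_n$. So $B=k[V]$ for a
finite-dimensional stable subspace $V$ containing $1$. Acting on coefficients,
$(D,U)$ is a fundamental pair on the noetherian ring
$C=k[Vt]=\bigoplus_{i\ge0}V^it^i\subseteq B[t]$. Its ring of invariants is
$S=\bigoplus_i(V^i\cap A_0)t^i$. Let $\rho:C\to S$ be the $S$-linear projection.

Among the $t$-homogeneous elements of $S$ of positive $t$-degree, choose
$g_1,\dots,g_l$ generating the same ideal of $C$ as all of them. Any such
element $g$ can be written $g=\sum c_ig_i$, so $g=\sum\rho(c_i)g_i$. Taking
$t$-homogeneous components, we may replace each $\rho(c_i)$ by an element of $S$
of smaller $t$-degree than $g$. By induction $S=k[g_1,\dots,g_l]$. Finally,
$t\mapsto1$ maps $S$ onto $A_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
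Part (b) is contained in {\it Lemma\,\ref{strings}(a)}.

For part (a), give the polynomial ring $B[X,Y]$ the fundamental pair
$(D',U')=(D+X\partial_Y,\,U+Y\partial_X)$, so that $\deg X=1$ and $\deg Y=-1$.
Its ring of invariants $A_0'$ is affine by {\it Lemma\,\ref{hilbert}}. The
evaluation $\varphi:B[X,Y]\to B$ at $(X,Y)=(0,1)$ satisfies
$\varphi D'=D\varphi$, so $\varphi(A_0')\subseteq A$. Given $f\in A_n$, put:
\[
\hat f=\sum_{j=0}^n\frac{(-1)^j}{j!}\,(U^jf)\,X^jY^{n-j}
\]
This has degree $0$, and $U'\hat f$ telescopes to $0$ because $U^{n+1}f=0$. Thus
$\hat f\in A_0'$ and $\varphi(\hat f)=f$. So $A=\varphi(A_0')$ is affine.

For part (c), discard any $f_i$ which are zero. By (b), each $f_i$ has positive
degree, and a homogeneous element of $A$ of positive degree is a combination of
the $f_i$ with homogeneous coefficients of smaller degree. This gives (i) by
induction. By (b) and (i), for $n\ge1$ the ideal $I_n$ is generated by the
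products of $f_i$'s having degree at least $n$. Dropping factors, we need only
those products whose factors have degrees $d_1,\dots,d_l$ with:
\[
1\le n'\le d_l,\qquad\text{where }\ n'=n-(d_1+\cdots+d_{l-1})
\]
Such a product has degree at most $n+m-1$, and lies in
$I_{d_1}\cdots I_{d_{l-1}}I_{n'}$. This proves one inclusion in each of (ii) and
(iii). The opposite inclusions are immediate from (b).

For part (d), {\it Lemma\,\ref{strings}(a)} gives $D^n(U^ng_i)\in k^*g_i$. Now
apply \eqref{exact}.

By {\it Lemma\,\ref{strings}}, the modules $A$, $UB$, $\Omega$ and $DB$ are the
sums of those $U^jA_n$ with $j=0$, $j>0$, $j=n$ and $j<n$, respectively. This
proves (e). It also shows that $A$ lies in degrees $\ge0$ and that the
complement $\Omega$ of $DB$ lies in degrees $\le0$, which is (f). In degree zero
it gives $DB_{-2}=\bigoplus_{j\ge1}U^jA_{2j}=UB_2$, and (g) follows.
\end{proof}

\section{The Classification Theorem}\label{surfaces}

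\subsection{The surfaces}
For $d\ge1$ and $\lambda\in k^*$, consider the following domains with
fundamental pairs.
\begin{enumerate}
\item $k[F_d]\subseteq k[y,z]$ is generated by the forms of degree $d$, with the
pair $(y\partial_z,z\partial_y)$.
\item $S_\lambda(k)=k[x_0,x_1,x_2]/(2x_0x_2-x_1^2-\lambda)$, with the pair
induced by
\[
(x_0\partial_{x_1}+x_1\partial_{x_2},\ 2x_1\partial_{x_0}+2x_2\partial_{x_1}).
\]
\item $Q_\lambda(k)\subset S_\lambda(k)$ is generated by the products $x_ix_j$,
with the restricted pair. It is the fixed ring of the involution
$x_i\mapsto-x_i$.
\end{enumerate}

\subsection{Classification}
\begin{theorem}\label{classification} {\bf (Classification Theorem)}
Every two-dimensional normal affine $k$-domain $B$ with $B^*=k^*$ and a
nontrivial $SL_2(k)$-action is equivariantly isomorphic to one of the rings
$k[F_d]$, $S_\lambda(k)$, $Q_\lambda(k)$. The UFDs in this list are exactly
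$k[F_1]=k[y,z]$ and those $S_\lambda(k)$ for which $-\lambda$ is not a square in
$k$.
\end{theorem}

The following lemma contains the main step.

\begin{lemma}\label{riccati}
Let $(D,U)$ be a fundamental pair on a $k$-domain $B$ such that $A=k[f]$, where
$0\ne f\in A_d$ and $d\ge1$. Put $s=Uf/(df)\in B_f$. Then $Ds=1$, the ring $B_f$
is the polynomial ring $k[f^{\pm1}][s]$, and
\begin{equation}\label{ric}
Uf=dfs,\qquad Us=-s^2+cf^{-4/d}
\end{equation}
for some $c\in k$. Here $c=0$, and the last term is absent, unless
$d\in\{2,4\}$. The pair $(d,c)$ determines $(B,D,U)$ up to isomorphism.
\end{lemma}

\begin{proof}
The derivations $D,U,E$ extend to $B_f$ with the same brackets, and there $D$ is
locally nilpotent with kernel $k[f^{\pm1}]$. From $DUf=df$ we get $Ds=1$, so the
Slice Theorem applies. Since $s$ has degree $-2$:
\[
D(Us+s^2)=UDs+Es+2s=0
\]
Thus $Us+s^2$ is an element of $k[f^{\pm1}]$ of degree $-4$. This gives
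\eqref{ric}, with $c=0$ unless $d$ divides $4$. From \eqref{ric} we obtain:
\begin{equation}\label{hessian}
df\,U^2f-(d-1)(Uf)^2=cd^2f^{2-4/d}
\end{equation}
If $d=1$ then $U^2f=0$, so $c=0$ in this case too.

The pair $(d,c)$ determines $D=\partial_s$ and $U$ on $k[f^{\pm1}][s]$. It
therefore determines the subring $B$, because $B=\sum_jU^jk[f]$ by
{\it Lemma\,\ref{strings}(b)}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{classification}]
We first show that the lemma applies to $B$. Let $\Gamma$ be the group of
quotients of nonzero homogeneous elements of $A$. As $I_1\ne0$, their degrees
form a group $d\Z$ with $d\ge1$. Choose $f\in\Gamma$ of degree $d$. If
$q\in\Gamma$ has degree $0$, then $E$ is $k(q)$-linear on the fraction field of
$A$, and the powers of $f$ are eigenvectors with distinct eigenvalues. So $f$ is
transcendental over $k(q)$. Since $A$ has transcendence degree one, $q$ is
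algebraic over $k$, and normality gives $q\in B^*=k^*$. Hence each nonzero
homogeneous element of $A$ lies in $k^*f^i$ for some $i\ge0$, and some $i>0$
occurs. By normality $f\in B$, and so $A=k[f]$.

It now suffices to find every pair $(d,c)$ allowed by the lemma in our list.
\begin{itemize}
\item For $k[F_d]$ we have $A=k[y^d]$, $s=z/y$ and $Us=-s^2$. This gives
$(d,0)$.
\item For $S_\lambda(k)\subset k[x_0^{\pm1},x_1]$ we have $D=x_0\partial_{x_1}$
and $\deg x_0=2$. Since $A$ has no elements of negative degree, $A=k[x_0]$. Then
$s=x_1/x_0$ and $Us=(2x_0x_2-2x_1^2)/x_0^2=-s^2+\lambda x_0^{-2}$. This gives
$(2,\lambda)$.
\item For $Q_\lambda(k)$ we have $A=k[x_0^2]$, with the same $s$. This gives
$(4,\lambda)$.
\end{itemize}
The first assertion follows.

Suppose that a ring $B$ in the list is a UFD. Since $k[f]$ is factorially
closed, $f$ is irreducible, hence prime. Also $Uf\notin fB$, since otherwise
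$s\in B$ and $1=Ds\in I_1$, contrary to {\it Lemma\,\ref{strings}(a)}. For
$k[F_d]$ with $d\ge2$, and for $Q_\lambda(k)$, equation \eqref{hessian} gives
$(Uf)^2\in fB$. So these rings are not UFDs.

Finally, $S_\lambda(k)/(x_0)=k[x_1,x_2]/(x_1^2+\lambda)$, so $f=x_0$ is prime
exactly when $-\lambda$ is not a square. In that case $S_\lambda(k)$ is a UFD by
Nagata's criterion, as $k[f^{\pm1}][s]$ is a UFD.
\end{proof}

\section{Extensions of Fundamental Derivations}

\subsection{The Extension Theorem}
Keep the hypotheses of {\it Theorem\,\ref{structure}}, with $m$ as in its part
(c). Given nonzero $a\in A_0$, let $K$ be the kernel of the locally nilpotent
derivation $T=D+a\partial_u$ of the polynomial ring $B[u]$. (For the trivial
pair one would simply have $K=B$.)

\begin{theorem}\label{extension} {\bf (Extension Theorem)}
With this notation:
\begin{itemize}
\item[{\bf (a)}] For every $N\ge m$ we have $B=k[\F_N]$ and
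$K\cong k[\F_0+a\F_1+\cdots+a^N\F_N]$. The ring $K$ is affine.
\item[{\bf (b)}] The restriction of $\partial_u$ to $K$ is fundamental.
\item[{\bf (c)}] ${\rm Spec}(B[u])\to{\rm Spec}(K)$ is surjective if and only if
$a\in B^*$. If $a\notin B^*$, its image misses a closed point.
\end{itemize}
\end{theorem}

In \cite{F}, the only condition on $N$ is $B=k[\F_N]$, and part (c) is stated
for algebraically closed $k$ with $k^*$ in place of $B^*$.
{\it Section\,\ref{examples}} shows that neither of these versions holds in
general.

\begin{proof}
A polynomial $p=\sum_ip_i(-u)^i/i!$ with $p_i\in B$ lies in $K$ exactly when
$Dp_i=ap_{i+1}$ for all $i$. So $p\mapsto p_0$ is an isomorphism of $K$ with
\[
R=\{b\in B\mid D^ib\in a^iB\ \text{for all } i\ge0\},
\]
and it carries $\partial_u$ to $-a^{-1}D$. By {\it Lemma\,\ref{strings}}, the map
$D^i$ kills $U^jA_n$ for $i>j$, and is an $A_0$-linear bijection
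$U^jA_n\to U^{j-i}A_n$ for $i\le j$. Testing the condition one summand at a
time, we get:
\begin{equation}\label{R}
R=\bigoplus_{0\le j\le n}a^jU^jA_n=\sum_{j\ge0}a^j\F_j
\end{equation}
Thus $-a^{-1}D$ and $-aU$ preserve $R$. As $a$ is invariant, they form a
fundamental pair on $R$. This proves (b).

For part (a), let $n>m$. {\it Theorem\,\ref{structure}(c)} gives
$I_n=\sum_{i=1}^mI_iI_{n-i}$. For $g\in\F_i$ and $h\in\F_{n-i}$ we have
$D^n(gh)=\binom ni D^ig\,D^{n-i}h$, so \eqref{exact} yields
$\F_n=\F_{n-1}+\sum_{i=1}^m\F_i\F_{n-i}$. By induction on $n$, each $a^n\F_n$
lies in $k[\F_0+a\F_1+\cdots+a^N\F_N]$, and this ring therefore equals $R$. The
case $a=1$ gives $B=k[\F_N]$. The ring $R$ is affine by parts (a) and (d) of
{\it Theorem\,\ref{structure}}.

For part (c), if $a\in B^*$ then $T(u/a)=1$. So $B[u]$ is a polynomial ring over
$K$, and the morphism is surjective. Assume that $a\notin B^*$. For $h\in A_n$
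and $0\le j\le n$, let $p_{j,h}\in K$ be the element with constant term
$a^jU^jh$. These elements span $K$, and {\it Lemma\,\ref{strings}(a)} gives
\begin{equation}\label{moda}
p_{j,h}\equiv\gamma_{j,n}\,hu^j \pmod{aB[u]}
\end{equation}
with $\gamma_{j,n}\in k^*$. The image of $K$ in $(B/aB)[u]$ is thus
$\bigoplus_{0\le j\le n}(A_n/aA_n)u^j$. The summands with $j<n$ form an ideal of
this ring, with quotient $A/aA$. We obtain a surjective homomorphism
$\chi:K\to A/aA$ such that $\chi(p_{j,h})=0$ for $j<n$ and
$\chi(p_{n,h})=\gamma_{n,n}\bar h$.

Let $P$ be a prime of $A$ minimal over $aA$; it has height one. The ideal $I_1$
is a nonzero prime, since $A/I_1\cong A_0$, and $a\notin I_1$. Hence
$I_1\not\subseteq P$. Choose $g\in A_n\setminus P$ with $n\ge1$. As $A$ is
affine, some maximal ideal $\mathfrak m\supseteq P$ omits $g$. The maximal ideal
$\chi^{-1}(\mathfrak m/aA)$ of $K$ contains $a$ and $g=p_{0,g}$, but not
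$p_{n,g}$. By \eqref{moda}, $p_{n,g}\in(a,g)B[u]$. So this maximal ideal is not
contracted from $B[u]$.
\end{proof}

\subsection{Examples}\label{examples}

\begin{example}
Let $B=k[t^{\pm1},y,z]$ with the pair $(y\partial_z,z\partial_y)$, and let
$a=t$. The quotient morphism is surjective although $a\notin k^*$.
\end{example}

\begin{example}
Let $B=k[x_0,\dots,x_4,a]$ be a polynomial ring, with $Da=Ua=0$,
$Dx_i=x_{i-1}$ and $Ux_i=(i+1)(4-i)x_{i+1}$, where $x_{-1}=x_5=0$. Then
$B=k[\F_4]$. We show that $K$ is not isomorphic to
$R'=k[\F_0+a\F_1+\cdots+a^4\F_4]$.

The classical description of the covariants of a binary quartic (\cite{GY},
Chapter V) gives $A=A_0[x_0,H,J]$, where $x_0,H,J\in k[x_0,\dots,x_4]$ are
nonzero, have degrees $4,4,6$ with respect to $E$, and satisfy
$J^2\in A_0[x_0,H]$. Identify $K$ with $R$ and put $\theta=a^6U^6J$. The ring
$\chi(R')$ is generated by the images of $A_0$ and $A_4$, while $\chi(\theta)$
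is nonzero of degree $6$. So $\theta\notin R'$.

On the other hand, the $A_0$-algebra generated by $(aU)^jx_0$ and $(aU)^jH$ for
$0\le j\le4$ lies in $R'$, contains $J^2$ and is stable under $aU$. It therefore
contains $(aU)^{12}(J^2)=\binom{12}{6}\theta^2$. Since $R'_a=B_a$, the ring $R'$
is not normal. But $K$ is normal, being the kernel of a derivation of a normal
domain.
\end{example}

\end{document}
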